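\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
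\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\begin{document}

\title[Resonances of star-shaped sound-hard obstacles]{Surface waves and scattering resonances for star-shaped sound-hard obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35P25, 35B34, 35J05, 78A45}
\keywords{Helmholtz equation; Scattering resonances; Star-shaped obstacles; Surface waves; Rough boundaries.}

\begin{abstract}
A classical result of Morawetz says that a star-shaped sound-soft obstacle cannot trap waves, and the resulting resolvent bound needs no smoothness of the boundary.
For sound-hard obstacles the same bound is known when the boundary is smooth.
We show that it is false for rough ones.
In every dimension $d\ge2$ and for every $\alpha<2/3$, there are star-shaped sound-hard obstacles, arbitrarily close to a ball in $C^{1,\alpha}$ and smooth away from one point, whose resonances approach the real axis at the rate $\exp(-k^\gamma)$, for some $\gamma>0$.
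The cut-off resolvent then obeys no polynomial bound, and local energy decays at best like a power of $1/\log t$.
This behavior is generic among $C^{1,\alpha}$ boundaries.
The resolvent blows up in the same way for Maxwell's equations outside a perfect conductor.
The proof carries the surface plasmon mechanism, known for metamaterial cavities, over to ordinary obstacles: a small corrugation of the boundary takes the place of the negative material.
\end{abstract}

\maketitle

\section{Introduction}

Scattering by an impenetrable obstacle is modeled by the Helmholtz equation with a Dirichlet (sound-soft) or Neumann (sound-hard) condition, and by Maxwell's equations when the obstacle is a perfect conductor.
A basic question is how the norm of the cut-off resolvent depends on the wavenumber $k$.
This norm governs the location of the scattering resonances and the decay of local energy, and it enters the error analysis of finite and boundary element methods~\cite{CGLS}.

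For sound-soft star-shaped obstacles the answer goes back to Morawetz~\cite{Mor61,LMP}.
Her multiplier identity leads to the \emph{non-trapping bound} $O(k^{-1})$, which Chandler-Wilde and Monk~\cite{CWM} established without smoothness assumptions on the boundary.
For the Neumann condition the identity produces the boundary term $(x\cdot n)(|\nabla_T u|^2-k^2|u|^2)$, which has no sign, and multipliers have been used only in more restrictive geometries such as convex ones~\cite{Mor75}.
The non-trapping bound is obtained instead from propagation of singularities, for smooth non-trapping obstacles~\cite{Vai,MS} and for non-trapping polygons~\cite{BW}.
For arbitrary smooth obstacles one has an exponential bound~\cite{Bur98}, and for arbitrary Lipschitz ones a polynomial bound outside a set of wavenumbers of small measure~\cite{LSW}.
To our knowledge it has remained open whether the non-trapping bound, or any polynomial bound, holds at all large wavenumbers for sound-hard star-shaped obstacles with Lipschitz or $C^1$ boundary.

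Rays suggest a positive answer, since $x\cdot\xi$ increases at each reflection on a star-shaped obstacle.
But rays do not account for surface waves.
Carvalho and Moitier~\cite{CM} showed that a smooth two-dimensional cavity with a coefficient below $-1$ has resonances super-algebraically close to the real axis, \emph{whatever its shape}.
They build surface plasmons that oscillate $m$ times along the interface and live in a thin layer around it, and they turn these quasimodes into resonances with the theorem of Tang and Zworski~\cite{TZ}.
A smooth sound-hard boundary carries no plasmon.
It is known in physics, however, that a corrugated conductor imitates a negative material; the corresponding waves are called spoof plasmons~\cite{PMG}, or Rayleigh--Bloch waves on periodic gratings~\cite{BS,LM}, and they have been studied on rings in~\cite{MC}.
In those works the structure has one period and acts in one range of frequencies.

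Our aim is to run the scheme of~\cite{CM} with corrugations in place of the negative material, and so to answer the above question in the negative.
Since a single obstacle must work along a sequence $k\to\infty$, the surface waves have to be confined to small pieces of the boundary.
Since we want the boundary to be as regular as possible, the corrugations have to be very weak.
We achieve both with a Bragg grating whose envelope changes sign, placed on a short concave arc.
The design comes from distributed feedback lasers~\cite{KS,HS}; see~\cite{FLW} for a mathematical treatment of such domain walls in one dimension.
Concentration of waves caused by H\"older \emph{coefficients} was found in~\cite{SS,CZ}, and like~\cite{CZ} we superpose patterns at separated scales.
Here the coefficients are constant, and the phenomenon depends on the boundary condition.

Section~\ref{sec:main} sets the problem and states the results.
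Section~\ref{sec:example} explains the mechanism on a corrugated disk.
The quasimodes are built in Section~\ref{sec:quasi}, and Section~\ref{sec:bb} draws the consequences for resonances, the resolvent and the wave equation.
Section~\ref{sec:conclusion} lists what remains open.

\section{Problem setting and main results}\label{sec:main}

\subsection{Mathematical setting}

Let $d\ge2$ and let $\Omega_0\subset\R^d$ be a connected open set, bounded or not, with smooth compact boundary $\Gamma_0$ and unit normal $n$.
Fix $\delta_0>0$ such that $(x,s)\mapsto x+sn(x)$ is a diffeomorphism from $\Gamma_0\times[-3\delta_0,3\delta_0]$ onto its image, and fix a ball $B_R=\{|x|<R\}$ containing this image.
For $0\le\alpha<1$, let $\mathcal B^\alpha$ be the closure of $C^\infty(\Gamma_0;\R)$ in $C^{1,\alpha}(\Gamma_0)$, with $C^{1,0}=C^1$, and set
\[
 \U^\alpha=\{\eta\in\mathcal B^\alpha : \|\eta\|_\infty<\delta_0\}.
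\]
This is a Baire space.
For $\eta\in\U^\alpha$ we denote by $\Omega_\eta$ the domain obtained from $\Omega_0$ by moving its boundary to
$\Gamma_\eta=\{x+\eta(x)n(x):x\in\Gamma_0\}$.

On $\Omega=\Omega_\eta$ we consider two problems:
\begin{itemize}
 \item the \emph{acoustic} problem, with $\V(\Omega)=H^1(\Omega)$ and $\dd=\nabla$;
 \item the \emph{electromagnetic} problem, with $d=3$, $\V(\Omega)=H(\curl;\Omega)$ and $\dd=\curl$.
\end{itemize}
In both cases $P$ is the self-adjoint operator on $L^2(\Omega)$ associated with the closed form $\|\dd u\|^2$ on $\V(\Omega)$, and $\mathcal D(P)$ is its domain.
Thus $P$ is the Neumann Laplacian, or the operator $\curl\curl$ acting on the magnetic field with the perfect conductor condition $n\times\curl u=0$.

When $\Omega$ is unbounded and $k>0$, we let $C(k)\in(0,\infty]$ be the best constant in
\begin{equation}\label{eq:stab}
 \|u\|_{L^2(\Omega\cap B_{2R})}\le C(k)\,\|f\|_{L^2(\Omega)},
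\end{equation}
where $f$ is supported in $B_{2R}$ and $u$ is an outgoing solution of $(P-k^2)u=f$ (Sommerfeld or Silver--M\"uller condition).
In the acoustic case, the \emph{scattering resonances} are the poles of the meromorphic continuation of the cut-off resolvent in the variable $k$; see~\cite{DZ}.

\subsection{Main results}

The following definition adapts the one of~\cite{CM}.

\begin{definition}\label{def:qp}
Let $\gamma>0$ and let $O\subset B_R$ be open.
A \emph{quasi-pair of order $\gamma$ localized in $O$} is a sequence $(k_j,u_j)_{j\ge1}$ with $k_j\to+\infty$ such that $u_j\in\mathcal D(P)$ is supported in $B_{2R}$, $\|u_j\|_{L^2(\Omega)}=1$, and
\[
 \|(P-k_j^2)u_j\|_{L^2(\Omega)}+\|u_j\|_{L^2(\Omega\setminus O)}\le e^{-k_j^\gamma}.
\]
\end{definition}

Throughout the paper we assume
\begin{equation}\label{eq:range}
 0\le\alpha<\tfrac23,\qquad 0<\gamma<\min\left(\tfrac13,\tfrac23-\alpha\right).
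\end{equation}

\begin{theorem}\label{thm:qp}
The following holds for the acoustic and for the electromagnetic problem.
\begin{enumerate}
 \item[(i)] There is a dense $G_\delta$ subset of $\U^\alpha$ such that, for each $\eta$ in this subset and each open set $O\subset B_R$ meeting $\Gamma_\eta$, the domain $\Omega_\eta$ has a quasi-pair of order $\gamma$ localized in $O$.
 \item[(ii)] Given $x_*\in\Gamma_0$, there are $\eta\in\U^\alpha$ of arbitrarily small norm, smooth on $\Gamma_0\setminus\{x_*\}$, such that $\Omega_\eta$ has a quasi-pair of order $\gamma$ localized in any given neighborhood of $x_*$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:res}
Let $\Omega_0$ be unbounded, and let $\eta$ and $(k_j,u_j)$ be given by Theorem~\ref{thm:qp}.
Then $C(k_j)\ge e^{k_j^\gamma}$.
In the acoustic case there are, for $j$ large, scattering resonances $\ell_j$ with
\[
 \ell_j=k_j+O(k_j^{-\infty}),\qquad 0<-\Im\ell_j\le e^{-k_j^\gamma/2}.
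\]
\end{theorem}

Take for $\Omega_0$ the exterior of the unit ball.
If $\eta$ is small in $C^1$, then the obstacle $\R^d\setminus\Omega_\eta$ is star-shaped with respect to every point of $B_{1/2}$.
This gives the answer to the question of the introduction.

\begin{corollary}\label{cor:star}
For every $d\ge2$ and $\alpha<2/3$ there are strictly star-shaped obstacles, arbitrarily close to the unit ball in $C^{1,\alpha}$ and smooth away from one point, for which the sound-hard problem satisfies no bound $C(k)=O(k^N)$ and has resonances converging super-algebraically to the real axis.
In $\R^3$ there are perfect conductors with the same geometric properties for which no bound $C(k)=O(k^N)$ holds.
\end{corollary}

With the Dirichlet condition, the same obstacles satisfy $C(k)=O(k^{-1})$ by~\cite{CWM}.
We also obtain two statements in the time domain.

\begin{corollary}\label{cor:time}
Consider the acoustic problem, let $\eta$ and $(k_j,u_j)$ be given by Theorem~\ref{thm:qp}, and let $w_j$ solve the Neumann wave equation with $w_j(0)=u_j$ and $\partial_tw_j(0)=0$.
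\begin{enumerate}
 \item[(i)] There are $c>0$ and times $t_j\to\infty$ such that, for $j$ large,
 \[
  \|\partial_tw_j(t_j)\|_{L^2(\Omega\cap B_{2R})}\ge c\,(\log t_j)^{-1/\gamma}\,\|u_j\|_{\mathcal D(P)}.
 \]
 \item[(ii)] For each $T>0$ we have $\int_0^T\|\partial_tw_j\|_{L^2(\Omega\setminus O)}^2\,dt=O(k_j^{-\infty})$, while $\|\nabla u_j\|\sim k_j$.
\end{enumerate}
\end{corollary}

By (ii), in a generic bounded $C^{1,\alpha}$ domain the Neumann wave equation is not observable from any set whose closure misses a point of the boundary.
This contrasts with the theory for smoother boundaries~\cite{BLR,Bur97}, where the geometric control condition is sufficient.

\section{A pedagogical example}\label{sec:example}

We first show how a corrugation creates a plasmon-like wave.
This section is not used in the proofs.
Fix $0<\eps\le1/4$, let $m$ be large, and let $\Omega$ be the image of $\{|\zeta|>1\}$ under
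\[
 F(\zeta)=\zeta-\frac{\eps}{2m-1}\,\zeta^{1-2m},\qquad F'(\zeta)=1+\eps\zeta^{-2m}.
\]
Since $|\zeta F'/F-1|\le1/2$, the map $F$ is univalent and the obstacle, a disk with $2m$ small teeth, is star-shaped and Lipschitz uniformly in $m$.
With $\zeta=e^{y+i\theta}$, the sound-hard problem reads
\[
 -(\partial_y^2+\partial_\theta^2)u=k^2Qu,\qquad \partial_yu|_{y=0}=0,\qquad Q=e^{2y}\,|1+\eps e^{-2m(y+i\theta)}|^2 .
\]
The corrugation has become a sign-changing coefficient $2\eps e^{-2my}\cos(2m\theta)$ in a layer of width $1/m$.

Define $y_0>0$ by $e^{2y_0}(1-\eps^2/8)=1-\eps^2/16$, and impose a Dirichlet condition at $y=y_0$.
Let $(k^2,u)$ be the lowest eigenpair among functions with $u(y,\theta+\pi/m)=-u(y,\theta)$.
Such functions satisfy $\int|\partial_\theta u|^2d\theta\ge m^2\int|u|^2d\theta$, so that $k\ge cm$.
The trial function $e^{-\eps my/2}\cos(m\theta)$, cut off near $y_0$, gives
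\[
 \frac{k^2}{m^2}\le\frac{1+\eps^2/4}{1+\eps^2/(2+\eps)}+o(1)\le1-\frac{\eps^2}{8}.
\]
So the wave is slower than waves in the surrounding medium, as a plasmon is.
It follows that $m^2-k^2Q\ge\eps^2m^2/32$ for $C/m\le y\le y_0$.
Testing the equation with $e^{\eps my/4}u$ gives $\|e^{\eps my/8}u\|_{H^1}\le Cm\|u\|_{L^2}$.
After a cutoff near $y_0$, the function $u$ is a compactly supported quasimode with error $O(e^{-cm})$.

Hence no polynomial bound holds uniformly over star-shaped obstacles with a given Lipschitz constant.
But the obstacle depends on $m$, the wave surrounds it, and the slope $\eps$ is not small as $m\to\infty$.
The next section removes these three defects.

\section{Quasi-pairs for corrugated boundaries}\label{sec:quasi}

In this section we prove Theorem~\ref{thm:qp}, in three steps.
\begin{itemize}
 \item We study a model problem \emph{inside} a weakly corrugated disk, and reduce it to a first-order system along the boundary (Sections~\ref{sec:model} and~\ref{sec:reduced}).
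 \item We construct a quasimode of the model that concentrates at one boundary point (Section~\ref{sec:loc}).
 \item We insert a short arc of the model in a given boundary, and repeat the operation (Section~\ref{sec:proofqp}).
\end{itemize}

\subsection{The model problem}\label{sec:model}

By \eqref{eq:range} we can fix exponents
\[
 \gamma<\nu_0<\nu<\nu_1<\tfrac13\qquad\text{with}\qquad \alpha<\tfrac23-\nu .
\]
For a large integer $m$ we set
\[
 \tau=m^{\nu_0},\qquad \kappa=m^\nu,\qquad \Lambda=\lfloor m^{\nu_1}\rfloor,\qquad M=m-\Lambda,\qquad \eps=\kappa m^{-2/3},
\]
so that $1\ll\tau\ll\kappa\ll\Lambda\ll m^{1/3}$.
The constants in $\lesssim$ and $\asymp$ do not depend on $m$.
On the unit disk $\D=\{\zeta=re^{i\theta}:r<1\}$ we define the polynomial $F$ by
\begin{equation}\label{eq:F}
 F(0)=0,\qquad F'(\zeta)=1+\eps\,\zeta^{2m}(1-\zeta).
\end{equation}
It is univalent on $\overline\D$ because $\Re F'>0$.
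As $m\to\infty$, it tends to the identity in $C^1(\overline\D)$ and stays bounded in $C^{1,2/3-\nu}(\overline\D)$.

Solids of revolution will produce a weight.
We therefore fix $p\in\R$, set $\rho=10+\Im F$, and consider the form
\begin{equation}\label{eq:weighted}
 \int_\D\rho^p\left(\nabla U\cdot\nabla\overline V-\lambda|F'|^2\,U\overline V\right),\qquad U,V\in H^1(\D).
\end{equation}
Integrals on $\D$ and $\partial\D$ are taken with respect to $r\,dr\,d\theta/2\pi$ and $d\theta/2\pi$, and $\|\cdot\|$ is the $L^2$ norm.
Put $u=\rho^{p/2}U$ and $v=\rho^{p/2}V$.
As $\rho$ is harmonic and $|\nabla\rho|=|F'|$, an integration by parts turns \eqref{eq:weighted} into
\begin{equation}\label{eq:h}
 \fh_\lambda(u,v)=\int_\D\left(\nabla u\cdot\nabla\bar v+q\,u\bar v-\lambda(1+W)u\bar v\right)+\int_{\partial\D}\beta\,u\bar v,
\end{equation}
where
\[
 W=|F'|^2-1,\qquad q=\frac p2\left(\frac p2-1\right)\frac{|F'|^2}{\rho^2},\qquad \beta=-\frac p2\,\frac{\Im(\zeta F')}{\rho}.
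\]

\begin{proposition}\label{prop:model}
Let $0<\sigma<1/4$.
There is $c>0$ such that, for $m$ large, there exist $\lambda=m^2(1+o(1))$ and $u\in H^1(\D)$, supported in $\{1-\Re\zeta\le2\sigma\}$, with $\|u\|=1$ and
\[
 |\fh_\lambda(u,v)|\le e^{-c\tau}\|v\|_{H^1(\D)}\qquad\text{for all }v\in H^1(\D).
\]
\end{proposition}

The proof occupies the next two subsections.

\subsection{Reduction to the boundary}\label{sec:reduced}

We write $u=\sum_nu_n(r)e^{in\theta}$ and introduce the radial forms
\[
 \fl_n(f,g)=\int_0^1\left(f'\bar g'+n^2r^{-2}f\bar g\right)r\,dr .
\]
The first two eigenvalues of $\fl_m$ are $\mu=(j'_{m,1})^2$ and $\mu'=(j'_{m,2})^2$, where $j'_{m,s}$ are the positive zeros of $J_m'$.
One has $j'_{m,s}=m+c_sm^{1/3}+O(m^{-1/3})$ with $0<c_1<c_2$, see~\cite[\S10.21]{DLMF}.
Let $\phi$ be the first eigenfunction, real and normalized in $L^2(r\,dr)$.
Lommel's integral~\cite[\S10.22]{DLMF} gives $\phi(1)^2=2\mu/(\mu-m^2)$.
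Therefore
\begin{equation}\label{eq:bessel}
 \mu-m^2\asymp\mu'-\mu\asymp m^{4/3},\qquad \phi(1)^2\asymp m^{2/3}.
\end{equation}
Since $\int_0^1|\phi'|^2r\,dr\le\mu-m^2$, we have $|\phi(r)-\phi(1)|\lesssim m^{1/6}$ for $1-r\le1/m$, and so
\begin{equation}\label{eq:G}
 G:=\mu\eps\int_0^1r^{2m}\phi(r)^2\,r\,dr\gtrsim m^2\eps\,m^{-1}m^{2/3}=m\kappa .
\end{equation}

Let $\Pi$ be the projection on the Fourier modes $|n|\ge M$.
We work in $X=\Pi H^1(\D)$, with the norm
\[
 \|u\|_X^2=\|u\|^2+m^{-4/3}\left(\|\nabla u\|^2-M^2\|u\|^2\right).
\]
For $|n|\ge M$ we have $n^2r^{-2}-M^2\ge M^2(r^{-2}-1)\ge0$.
Hence, for $u\in X$,
\begin{equation}\label{eq:X}
 \|\partial_ru\|\le m^{2/3}\|u\|_X,\qquad \|u\|_{H^1}\lesssim m\|u\|_X,\qquad \int_\D(r^{-2}-1)|u|^2\lesssim m^{-2/3}\|u\|_X^2 .
\end{equation}
The one-dimensional trace inequality then gives
\begin{equation}\label{eq:trace}
 \sup_{1/2\le r\le1}\|u(r,\cdot)\|_{L^2(d\theta)}^2\lesssim\|u\|^2+\|u\|\,\|\partial_ru\|\lesssim m^{2/3}\|u\|_X^2 .
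\end{equation}

The corrugation shifts Fourier indices by amounts close to multiples of $2m$.
To use this, let $E$ be the bounded invertible Fourier multiplier
\[
 (Eu)_n=e^{\dist(n,\,m+2m\Z)}\,u_n ,
\]
and for a function $S=\sum_lS_l(r)e^{il\theta}$ set
\[
 |S|_*(r)=\sum_le^{\dist(l,\,2m\Z)}|S_l(r)| .
\]
By the triangle inequality for the distances, $|\cdot|_*$ is submultiplicative, and
\begin{equation}\label{eq:mult}
 \text{$S$ and $ESE^{-1}$ have norm at most $|S|_*(r)$ on $L^2(d\theta)$, for each $r$.}
\end{equation}
We have $|\Im F|_*\le e+o(1)\le3$, so $|\rho^{-1}|_*\le1/7$ by a Neumann series.
Thus $|q|_*+|\beta|_*\lesssim1$.
The main part of $W$ is
\[
 W_0=\eps r^{2m}\left(a\,e^{2im\theta}+\bar a\,e^{-2im\theta}\right),\qquad a(\theta)=1-e^{i\theta},
\]
and from \eqref{eq:F} we get
\begin{equation}\label{eq:W}
 |W_0|_*\lesssim\eps r^{2m},\qquad |W-W_0|_*\lesssim\eps r^{2m}(1-r+\eps).
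\end{equation}

On $X$ we define the forms $\fc(u,v)=\mu\int_\D W_0u\bar v$ and $\fd(u,v)=\sum_n\fd_n(u_n,v_n)$, where
\[
 \fd_n=\begin{cases}\fl_m-\mu+2m(|n|-m)&\text{if }\bigl||n|-m\bigr|\le\Lambda,\\ \fl_n-\mu&\text{if }|n|>m+\Lambda,\end{cases}
\]
and constants stand for multiples of the scalar product.
Let $\Pi_0$ and $\Pi_1$ be the $L^2$-orthogonal projections on the span of the functions $\phi(r)e^{in\theta}$ with $||n|-m|\le\Lambda$ and with $||n|-m|\le\Lambda/2$, respectively.
On the range of $\Pi_0$, the form $\fd$ is multiplication by $2m(|n|-m)$, and this range is $\fd$-orthogonal to $X\cap\ker\Pi_0$.

\begin{lemma}\label{lem:split}
Write $\fh_\lambda=\fd-\fc+\fr_\lambda$ on $X$.
For $u,v\in X$,
\begin{equation}\label{eq:pert}
 |\fc(u,v)|\lesssim m\kappa\,\|u\|_X\|v\|_X,\qquad |\fr_\lambda(u,v)|\lesssim(m+|\lambda-\mu|)\,\|u\|_X\|v\|_X,
\end{equation}
and the same bounds hold with $(E^{-1}u,Ev)$ in place of $(u,v)$ on the left.
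Moreover, for $i=0,1$,
\begin{equation}\label{eq:diag}
 \|\Pi_iu\|_X\lesssim\|\Pi_iu\|,\qquad \|(1-\Pi_i)u\|_X\lesssim(m\Lambda)^{-1}\|\fd(u,\cdot)\|_{X^*}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:trace}, \eqref{eq:mult} and \eqref{eq:W}, the form $\fc$ has norm $\lesssim m^2\eps\,m^{-1}m^{2/3}=m\kappa$; the region $r\le1/2$ contributes an exponentially small amount.
Likewise $\mu(W-W_0)$ contributes $O(\kappa+\kappa^2m^{1/3})=O(m)$ to $\fr_\lambda$, the terms $q$ and $\beta$ contribute $O(m^{2/3})$, and $(\lambda-\mu)(1+W)$ contributes $O(|\lambda-\mu|)$.
By \eqref{eq:mult}, these bounds survive conjugation by $E$.
The rest of $\fr_\lambda$ commutes with $E$ and equals
\[
 (\fl_n-\mu)-\fd_n=(n^2-m^2)(r^{-2}-1)+(|n|-m)^2\qquad\text{for }\bigl||n|-m\bigr|\le\Lambda .
\]
By \eqref{eq:X}, its norm is $O(\Lambda m^{1/3}+\Lambda^2)=O(m^{2/3})$.
This proves \eqref{eq:pert}.
Since $\mu-M^2=O(m^{4/3})$, it also shows that
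\begin{equation}\label{eq:garding}
 \tfrac12m^{4/3}\|u\|_X^2-Cm^{4/3}\|u\|^2\le\fd(u,u)\le2m^{4/3}\|u\|_X^2 .
\end{equation}

The first bound in \eqref{eq:diag} follows from \eqref{eq:garding}, because $|\fd(u,u)|\le2m\Lambda\|u\|^2$ on the range of $\Pi_0$.
If $\Pi_0u=0$, then $\fd(u,u)\ge m\Lambda\|u\|^2$.
Indeed, for $||n|-m|\le\Lambda$ we use $\mu'-\mu\gg m\Lambda$, and for $|n|>m+\Lambda$ we use $\fl_n\ge\fl_m+n^2-m^2$.
Adding $c\Lambda m^{-1/3}$ times the lower bound in \eqref{eq:garding}, with $c$ small, gives $\fd(u,u)\gtrsim m\Lambda\|u\|_X^2$ when $\Pi_0u=0$.
For general $u$, the second bound in \eqref{eq:diag} now follows by testing $\fd(u,\cdot)$ with $(1-\Pi_0)u$ and with $\operatorname{sign}(|n|-m)(\Pi_0-\Pi_1)u$.
\end{proof}

Elements of the range of $\Pi_0$ are pairs of counter-propagating surface waves,
\[
 u=\phi(r)\left(e^{im\theta}A_++e^{-im\theta}A_-\right),\qquad v=\phi(r)\left(e^{im\theta}B_++e^{-im\theta}B_-\right),
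\]
where the amplitudes are trigonometric polynomials of degree at most $\Lambda$.
With $D=-i\partial_\theta$ and the scalar product of $L^2(d\theta/2\pi)$, we have
\begin{equation}\label{eq:dirac}
 (\fd-\fc)(u,v)=\langle2mDA_+-GaA_-,B_+\rangle+\langle-2mDA_--G\bar aA_+,B_-\rangle .
\end{equation}
This is a Dirac system whose mass $Ga=-2iGe^{i\theta/2}\sin(\theta/2)$ changes sign at $\theta=0$.
Away from that point it has a gap of size $m\kappa$, which is the content of the next lemma.

\begin{lemma}\label{lem:gap}
Let $w=w(m)\in X$ satisfy $\|\fh_\mu(w,\cdot)\|_{X^*}=o(m\kappa)\|w\|_X$ as $m\to\infty$.
Then
\[
 \|w\|_X\lesssim\|w\|\qquad\text{and}\qquad\int_\D(1-\Re\zeta)|w|^2=o(1)\|w\|^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:pert} we have $\|\fd(w,\cdot)\|_{X^*}\lesssim m\kappa\|w\|_X$.
Then \eqref{eq:diag} gives $\|(1-\Pi_0)w\|_X\lesssim(\kappa/\Lambda)\|w\|_X$, and hence $\|w\|_X\lesssim\|w\|$.
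Normalize $\|w\|=1$, and let $A_\pm$ be the amplitudes of $\Pi_0w$.
For $v$ in the range of $\Pi_0$ we have $\fd(\Pi_0w,v)=\fd(w,v)$, so \eqref{eq:pert} yields
\begin{equation}\label{eq:red}
 |(\fd-\fc)(\Pi_0w,v)|=o(m\kappa)\|v\| .
\end{equation}
Let $T$ be the compression of multiplication by $a$ to trigonometric polynomials of degree at most $\Lambda$.
Then $\|T\|\le2$ and $\|[D,T]\|\le1$.
Choose $B_+=TA_-$ and $B_-=T^*A_+$.
The real part of \eqref{eq:dirac} becomes
\[
 2m\,\Re\langle[D,T]A_-,A_+\rangle-G\left(\|TA_-\|^2+\|T^*A_+\|^2\right).
\]
By \eqref{eq:G} and \eqref{eq:red}, we get $\|TA_-\|+\|T^*A_+\|=o(1)$.
Since $\Re a=1-\cos\theta$,
\[
 \int_\D(1-\cos\theta)|\Pi_0w|^2=\Re\langle A_+,T^*A_+\rangle+\Re\langle TA_-,A_-\rangle=o(1).
\]
The same holds for $w$, because $\|(1-\Pi_0)w\|=o(1)$.
We conclude with \eqref{eq:X} and the inequality $1-\Re\zeta\le(1-r)+(1-\cos\theta)$.
\end{proof}

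\subsection{Construction and localization of the surface wave}\label{sec:loc}

We now prove Proposition~\ref{prop:model}.
Steps 2 and 3 are weighted estimates in the manner of Combes and Thomas~\cite{CT}.
They replace the expansion to all orders used in~\cite{CM}, and give a smaller remainder.

\medskip\noindent\emph{Step 1: an eigenfunction in $X$.}
Let $J=\lfloor\kappa^{1/2}\rfloor$, $A=(2J+1)^{-1/2}\sum_{|l|\le J}e^{il\theta}$ and $u^0=\phi\,e^{im\theta}A$.
Then $\|u^0\|=1$, $\|DA\|\le\kappa^{1/2}$ and $\|aA\|\lesssim\kappa^{-1/4}$.
As $|W_0u^0|\le2\eps r^{2m}|\phi|\,|aA|$, the proof of \eqref{eq:pert} gives $\|\fc(u^0,\cdot)\|_{X^*}\lesssim m\kappa\|aA\|$.
Therefore
\begin{equation}\label{eq:crude}
 \|\fh_\mu(u^0,\cdot)\|_{X^*}\lesssim m\kappa^{3/4}.
\end{equation}
Let $\mathfrak b(u,v)=\int_\D(1+W)u\bar v$, which is equivalent to the $L^2$ scalar product.
By \eqref{eq:pert} and \eqref{eq:garding}, there is $C_0$ such that
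\[
 \fh_\mu(u,u)+C_0m^{4/3}\mathfrak b(u,u)\asymp m^{4/3}\|u\|_X^2\qquad\text{on }X .
\]
So the restriction of $\fh_\mu$ to $X$ has a $\mathfrak b$-orthonormal basis of eigenfunctions, with eigenvalues $m^{4/3}\xi_i$ and $\xi_i+C_0\gtrsim1$.
If $z_i$ are the coordinates of $u^0$ in this basis, then
\[
 \|\fh_\mu(u^0,\cdot)\|_{X^*}^2\asymp m^{8/3}\sum_i\frac{\xi_i^2}{\xi_i+C_0}|z_i|^2,\qquad\sum_i|z_i|^2\asymp1 .
\]
By \eqref{eq:crude}, some $\xi_i$ is $O(m^{-1/3}\kappa^{3/4})$.
Since $\fh_\lambda=\fh_\mu-(\lambda-\mu)\mathfrak b$, we have found $\lambda\in\R$ and $u\in X$ with
\begin{equation}\label{eq:eig}
 \|u\|=1,\qquad|\lambda-\mu|\lesssim m\kappa^{3/4},\qquad\fh_\lambda(u,v)=0\quad\text{for all }v\in X .
\end{equation}

\medskip\noindent\emph{Step 2: localization in frequency.}
Let $z=Eu\in X$.
For $v\in X$, \eqref{eq:eig} gives
\[
 \fd(z,v)=\fd(u,Ev)=(\fc-\fr_\lambda)(E^{-1}z,Ev).
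\]
By Lemma~\ref{lem:split}, $\|(1-\Pi_1)z\|_X\lesssim(\kappa/\Lambda)\|z\|_X$.
It follows that $\|z\|_X\lesssim\|\Pi_1z\|\le e^{\Lambda/2}$, and by \eqref{eq:X},
\begin{equation}\label{eq:Eu}
 \|Eu\|_{H^1}\lesssim m\,e^{\Lambda/2}.
\end{equation}
Now let $v\in H^1(\D)$ and $v'=(1-\Pi)v$.
We have $\|E^{-1}v'\|_{H^1}\le e^{-\Lambda}\|v\|_{H^1}$.
In $\fh_\lambda(u,v)=\fh_\lambda(u,v')$, only the terms containing $q$, $\beta$ and $W$ are nonzero.
By \eqref{eq:mult} and the trace theorem, they are $O(m^2)\|Eu\|_{H^1}\|E^{-1}v'\|_{H^1}$.
So $u$ is a quasimode of the full problem:
\begin{equation}\label{eq:full}
 |\fh_\lambda(u,v)|\lesssim m^3e^{-\Lambda/2}\|v\|_{H^1}\qquad\text{for all }v\in H^1(\D).
\end{equation}

\medskip\noindent\emph{Step 3: localization in space.}
Let $g=\tau(1-\zeta)$ and $w=e^gu$.
Since $\Re g\ge0$, we have $\|w\|\ge1$.
Also $|e^g|_*\le e^{4\tau}$ and $|\partial_rg|_*=|r^{-1}\partial_\theta g|_*=e\tau$.
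Thus \eqref{eq:mult} and \eqref{eq:Eu} give $\|Ew\|_{H^1}\lesssim m\tau e^{4\tau+\Lambda/2}$, and for $m$ large
\begin{equation}\label{eq:tail}
 \|(1-\Pi)w\|_{H^1}\le e^{-\Lambda}\|Ew\|_{H^1}\le e^{-\Lambda/3}.
\end{equation}
Because $g$ is holomorphic, $\nabla g\cdot\nabla g=0$, and so
\[
 \fh_\lambda(w,v)=\fh_\lambda(u,e^{\bar g}v)+\int_\D\nabla g\cdot\left(w\nabla\bar v-\bar v\nabla w\right).
\]
Take $v\in X$.
By \eqref{eq:full}, the first term on the right is $O(e^{-\Lambda/3})\|v\|_X$.
By \eqref{eq:X} and \eqref{eq:tail}, the second is $O(m\tau)\|\Pi w\|_X\|v\|_X$.
Using \eqref{eq:tail} and \eqref{eq:eig} once more, we get
\[
 \|\fh_\mu(\Pi w,\cdot)\|_{X^*}\lesssim(m\tau+m\kappa^{3/4})\|\Pi w\|_X=o(m\kappa)\|\Pi w\|_X .
\]
Lemma~\ref{lem:gap} applies to $\Pi w$.
With \eqref{eq:tail}, it shows that $\|w\|_{H^1}\lesssim m\|w\|$, and that at least half of $\|w\|^2$ comes from the set $\{1-\Re\zeta\le\sigma/2\}$.
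On that set $|w|\le e^{\sigma\tau/2}|u|$, so $\|w\|\le\sqrt2\,e^{\sigma\tau/2}$.
Returning to $u=e^{-g}w$, we obtain
\begin{equation}\label{eq:decay}
 \|u\|_{H^1(\D\cap\{1-\Re\zeta>\sigma\})}\lesssim m\,e^{-\sigma\tau/2}.
\end{equation}

\medskip\noindent\emph{Step 4: cutoff.}
Let $\chi$ be a real smooth function equal to $1$ for $1-\Re\zeta\le\sigma$ and to $0$ for $1-\Re\zeta\ge2\sigma$.
Then
\[
 \fh_\lambda(\chi u,v)=\fh_\lambda(u,\chi v)+\int_\D\nabla\chi\cdot\left(u\nabla\bar v-\bar v\nabla u\right).
\]
By \eqref{eq:full} and \eqref{eq:decay}, the function $\chi u/\|\chi u\|$ satisfies Proposition~\ref{prop:model} with $c=\sigma/4$. \qed

\subsection{Proof of Theorem~\ref{thm:qp}}\label{sec:proofqp}

We first insert the model in a smooth boundary.
Supports are taken in the closure of the domain.

\begin{lemma}\label{lem:insert}
Let $\eta\in\U^\alpha$ be smooth, let $O\subset B_R$ be an open set meeting $\Gamma_\eta$, and let $j\ge1$.
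There is a smooth $\eta'\in\U^\alpha$, arbitrarily close to $\eta$, such that $\Omega'=\Omega_{\eta'}$ agrees with $\Omega_\eta$ outside a compact subset of $O$ and has the following property.
There exist $k>j$, $\epsilon<e^{-2k^\gamma}$ and $u\in\V(\Omega')$, with compact support in $O$ and $\|u\|=1$, such that
\begin{equation}\label{eq:weak}
 \left|\langle\dd u,\dd v\rangle-k^2\langle u,v\rangle\right|\le\epsilon\,\|v\|_{\V(\Omega'\cap O)}\qquad\text{for all }v\in\V(\Omega'\cap O).
\end{equation}
\end{lemma}

\begin{proof}
Choose Cartesian coordinates $(x',x_d)$ centered at a point of $\Gamma_\eta\cap O$, in which $\Omega_\eta$ is locally $\{x_d>\varphi(x')\}$ with $\varphi=O(|x'|^2)$.
Set $\varrho=|x'|$ if $d\ge3$, and $\varrho=x_1$ if $d=2$.
Let $\chi\in C_c^\infty((-2,2))$ be equal to $1$ on $[-1,1]$.
We modify $\varphi$ three times.
\begin{enumerate}
 \item[(a)] \emph{Flattening.} Replace $\varphi$ by $(1-\chi(|x'|/\delta))\varphi$ with $\delta$ small, and set $b=\delta/20$.
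 \item[(b)] \emph{A concave groove.} Add $\chi((\varrho-10b)/\delta')\,\varphi_\infty(\varrho)$ with $\delta'<b/4$ small, where
 \[
  \varphi_\infty(\varrho)=b-\sqrt{b^2-(\varrho-10b)^2}.
 \]
 \item[(c)] \emph{The corrugation.} Map the disk into the $(\varrho,x_d)$ plane by
 \[
  \zeta\mapsto b\left(10+\Im F(\zeta),\,1-\Re F(\zeta)\right).
 \]
 Over $|\varrho-10b|\le b/2$, the lower boundary of the image is the graph of a smooth function $\varphi_m$.
 Add $\chi(2(\varrho-10b)/\delta')(\varphi_m-\varphi_\infty)$ with $m$ large.
\end{enumerate}
The parameters are chosen in the order $\delta$, $\delta'$, $m$.
In each step, as the parameter tends to its limit, the modification tends to $0$ in $C^1$ and stays bounded in $C^{1,2/3-\nu}$.
By the implicit function theorem, the same is true for the change of the normal graph function over $\Gamma_0$.
Since $\alpha<2/3-\nu$, interpolation shows that this change tends to $0$ in $C^{1,\alpha}$.

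Let $\mathcal T$ be the set of points of $\R^d$ whose coordinates $(\varrho,x_d)$ lie in the image of the disk.
For $m$ large, $\Omega'$ coincides with $\mathcal T$ in the tube
\[
 N=\{|\varrho-10b|<\delta'/2,\ |x_d|<\delta'\}\subset O .
\]
Fix $\sigma$ so small that $\{\zeta\in\overline\D:1-\Re\zeta\le2\sigma\}$ corresponds to a subset of a fixed compact part of $N$, for all large $m$.

In the acoustic case, take $p=d-2$.
On functions $U(\varrho,x_d)$, conformal invariance shows that the form $\langle\dd\,\cdot,\dd\,\cdot\rangle-k^2\langle\cdot,\cdot\rangle$ on $\mathcal T$ is a fixed multiple of \eqref{eq:weighted}, with $\lambda=b^2k^2$.
In the electromagnetic case, take $p=-1$ and use the fields $U(\varrho,x_3)\varrho^{-1}e$, where $e$ is the unit azimuthal vector.
Their curl is $\varrho^{-1}\nabla U\times e$, so the same identification holds.
In both cases the $L^2$ and $\V$ norms are equivalent to the $L^2(\D)$ and $H^1(\D)$ norms of $\rho^{p/2}U$, uniformly in $m$.

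Proposition~\ref{prop:model} now provides $k\asymp m$ and a function or field $u$ with compact support in $N$, which we extend by zero to $\Omega'$.
Given $v\in\V(\Omega'\cap O)$, multiply it by a fixed cutoff supported in $N$ and equal to $1$ near $\supp u$.
If $d\ge3$, average it over the rotations about the $x_d$ axis.
In the electromagnetic case, keep only its azimuthal component; the meridional component and its curl are orthogonal to $u$ and $\curl u$, respectively.
These operations leave the left-hand side of \eqref{eq:weak} unchanged and are bounded on $\V$.
After normalizing $u$, we get \eqref{eq:weak} with $\epsilon\lesssim e^{-c\tau}$.
As $\gamma<\nu_0$, this is less than $e^{-2k^\gamma}$ for $m$ large.
\end{proof}

Next we correct such functions so that they belong to $\mathcal D(P)$.

\begin{lemma}\label{lem:upgrade}
Let $\eta\in\U^\alpha$ and $\Omega=\Omega_\eta$.
Suppose that there are arbitrarily large $k$, with $\epsilon<e^{-2k^\gamma}$ and $u\in\V(\Omega)$ compactly supported in $O\subset B_R$, such that $\|u\|=1$ and
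\begin{equation}\label{eq:weak2}
 \left|\langle\dd u,\dd v\rangle-k^2\langle u,v\rangle\right|\le\epsilon\,\|v\|_{\V(\Omega)}\qquad\text{for all }v\in\V(\Omega).
\end{equation}
Then $\Omega$ has a quasi-pair of order $\gamma$ localized in $O$.
\end{lemma}

\begin{proof}
Let $f\in\V(\Omega)$ represent the functional in \eqref{eq:weak2} for the scalar product of $\V(\Omega)$, so that $\|f\|_\V\le\epsilon$.
Then $u-f\in\mathcal D(P)$ and $(P-k^2)(u-f)=(k^2+1)f$.
Let $\chi\in C_c^\infty(B_{2R})$ be equal to $1$ near $\overline{B_R}$.
Outside $\overline{B_R}$ we have $u=0$ and $-\Delta f+f=0$; in the electromagnetic case this is because $\curl\curl f+f=0$ forces $\operatorname{div}f=0$.
Interior regularity gives $\|[P,\chi]f\|\lesssim\epsilon$.
Therefore $\|(P-k^2)\chi(u-f)\|\lesssim k^2\epsilon$ and $\|\chi(u-f)\|_{L^2(\Omega\setminus O)}\lesssim\epsilon$.
It remains to normalize $\chi(u-f)$.
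\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qp}]
(i) Let $O\subset B_R$ be open and $j\ge1$.
Let $\mathcal A_{O,j}$ be the set of $\eta\in\U^\alpha$ for which the hypothesis of Lemma~\ref{lem:upgrade} holds for at least one $k>j$.

This set is open.
Indeed, take $\chi\in C_c^\infty((-3\delta_0,3\delta_0))$ equal to $1$ on $[-\delta_0,\delta_0]$.
For $\eta'$ near $\eta$, the map
\[
 x+sn(x)\longmapsto x+\bigl(s+\chi(s)(\eta'-\eta)(x)\bigr)n(x),
\]
extended by the identity, is a $C^1$ diffeomorphism from $\Omega_\eta$ onto $\Omega_{\eta'}$.
It tends to the identity in $C^1$ as $\eta'\to\eta$.
Transporting functions, or $1$-forms in the electromagnetic case, identifies the two spaces $\V$.
The coefficients of the two scalar products in \eqref{eq:weak2} then change by $o(1)$ in $L^\infty$.
So for fixed $k$, the strict inequality $\epsilon<e^{-2k^\gamma}$ and the support condition persist.

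The set $\U_O=\{\eta:\Gamma_\eta\cap O\ne\emptyset\}$ is open, and smooth functions are dense in it.
By Lemma~\ref{lem:insert}, $\mathcal A_{O,j}$ is dense in $\U_O$.
Hence $\mathcal A_{O,j}\cup(\U^\alpha\setminus\overline{\U_O})$ is open and dense in $\U^\alpha$.
We intersect these sets over all $j$ and over a countable basis of open sets $O$.
Baire's theorem and Lemma~\ref{lem:upgrade} give (i).

(ii) Choose balls $O_j\subset B_R$ centered on $\Gamma_0$, with pairwise disjoint closures not containing $x_*$, that shrink to $x_*$.
Starting from $\eta=0$, apply Lemma~\ref{lem:insert} successively in each $O_j$, with increments of norm at most $2^{-j}\delta$.
The limit $\eta$ has norm at most $\delta$ and is smooth away from $x_*$.
The estimate \eqref{eq:weak} involves only the part of the domain inside $O_j$, which later steps do not modify.
We conclude with Lemma~\ref{lem:upgrade}.
\end{proof}

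\section{Black box scattering framework and consequences}\label{sec:bb}

\subsection{Proof of Theorem~\ref{thm:res}}

The function $u_j$ has compact support, so it is an outgoing solution for the source $f=(P-k_j^2)u_j$.
Then \eqref{eq:stab} gives $1\le C(k_j)e^{-k_j^\gamma}$.

Now consider the acoustic case.
The operator $P$ is self-adjoint on $L^2(\Omega\cap B_R)\oplus L^2(\R^d\setminus B_R)$ and equals $-\Delta$ outside $B_R$.
The boundary is Lipschitz, so $\mathbf 1_{B_R}(P+i)^{-1}$ is compact by Rellich's theorem.
Thus $P$ is a black box Hamiltonian in the sense of~\cite[Definition 4.1]{DZ}.
Its reference operator is the Neumann Laplacian on a large flat torus with the obstacle removed.
A bounded extension operator and the min-max principle show that this operator has $O(\lambda^{d/2})$ eigenvalues below $\lambda$.
These verifications can also be found in~\cite{LSW}.

We use the ``quasimodes to resonances'' theorem of Tang and Zworski~\cite{TZ}, in the form given by Stefanov~\cite[Theorem 1]{Ste}, applied to $h^2P$ with $h=1/k_j$.
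It implies the following statement.
\begin{quote}
Let $P$ be a black box Hamiltonian as above.
Suppose that $u_j\in\mathcal D(P)$ are normalized and supported in a fixed compact set, and that $\|(P-k_j^2)u_j\|\le\epsilon_j$, where $k_j\to\infty$ and $e^{-k_j}\le\epsilon_j=O(k_j^{-\infty})$.
Then there is $N_0$ such that, for every $N$ and all large $j$, the operator $P$ has a resonance $\ell$ with $|\Re\ell-k_j|\le k_j^{-N}$ and $0\le-\Im\ell\le k_j^{N_0}\epsilon_j$.
\end{quote}
We take $\epsilon_j=e^{-k_j^\gamma}$ and let $N$ tend to infinity slowly with $j$.
Since $\Omega$ is connected, Rellich's uniqueness theorem excludes positive real resonances, so $\Im\ell_j<0$. \qed

\subsection{Proof of Corollary~\ref{cor:time}}

We have $\partial_tw_j=-\sqrt P\sin(t\sqrt P)u_j$.
For $s\ge0$, $k\ge1$ and $t\ge0$,
\[
 |s\sin(ts)-k\sin(tk)|\le(1+kt)|s-k|\le(1+t)|s^2-k^2| .
\]
By the spectral theorem,
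\begin{equation}\label{eq:time}
 \|\partial_tw_j(t)+k_j\sin(k_jt)\,u_j\|\le(1+t)\,e^{-k_j^\gamma}.
\end{equation}
For (i), choose $t_j\in[\frac12e^{k_j^\gamma},e^{k_j^\gamma}]$ with $\sin(k_jt_j)=1$.
Then $\|\partial_tw_j(t_j)\|_{L^2(\Omega\cap B_{2R})}\ge k_j-2$, while $\|u_j\|_{\mathcal D(P)}\lesssim k_j^2$ and $k_j\lesssim(\log t_j)^{1/\gamma}$.
For (ii), combine \eqref{eq:time} with $\|u_j\|_{L^2(\Omega\setminus O)}\le e^{-k_j^\gamma}$ and $\|\nabla u_j\|^2=\langle Pu_j,u_j\rangle=k_j^2+o(1)$. \qed

\section{Conclusion}\label{sec:conclusion}

A sound-hard or perfectly conducting boundary can hold waves with no help from the global geometry, as the interface of a metamaterial cavity does.
Corrugations that are small in $C^{1,\alpha}$, $\alpha<2/3$, suffice.
Consequently Morawetz's theorem for rough star-shaped obstacles has no Neumann or Maxwell counterpart.
A polynomial bound for these problems must rely on more regularity, on a stronger geometric assumption, or on excluding some wavenumbers as in~\cite{LSW}.

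The exponent $2/3$ comes from $\phi(1)^2\asymp m^{2/3}$ in \eqref{eq:bessel}: a corrugation of slope $\eps$ reflects the surface wave at the rate $\eps m^{2/3}$ per unit length.
This is the largest boundary concentration allowed by Tataru's trace estimates on smooth domains~\cite{Tat}, which suggests that $C^{1,2/3}$ is the true threshold.
We have not proved this, and our results say nothing about $\alpha\ge2/3$.
The construction needs concave arcs, so it does not apply to convex obstacles.
We do not claim that the range of $\gamma$ in \eqref{eq:range} is optimal.
Finally, for Maxwell's equations we have obtained quasi-pairs and the growth of the stability constant, but we have not carried out the passage to resonances.

\end{document}
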